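\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Universality of twistings of monoidal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{exam}{Example}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\G}{{\cal G}}
\newcommand{\hG}{\widehat{\cal G}}
\newcommand{\pf}{\noindent Proof:\newline}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
We ask which varieties can parametrize the associativity constraints of a
fixed tensor product on a semisimple category, and show that all affine ones
do. For every finitely generated commutative ring $R$ we construct a
semisimple category whose twistings, over every local ring, form exactly two
copies of $\operatorname{Spec}R$. The category can be chosen with finitely
many simple objects. It can also be chosen finitely generated and weakly
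rigid, that is, with the kind of duality that crystals have. Consequences for
tangent cones, K-theory, fields of definition and the complexity of the
pentagon equation are derived. Rigid categories are not covered.
\end{abstract}

\tableofcontents

\section{introduction}
Davydov \cite{dav} described the associativity constraints of a given tensor
product by a non-abelian cohomology set $h^3$ (section 2). He proposed two
ways to linearize it, one by the tangent cohomology and the tangent cone, the
other by the Hochschild cohomology of K-theory.

In the standard semisimple examples this set is tame. A fusion ring has
finitely many rigid categorifications in characteristic zero \cite{eno}. For
spaces graded by a group one gets the third cohomology of the group. For the
fusion rules of type $A$ there is one continuous parameter, that of the Hecke
algebra \cite{kw,dav}, and the category of crystals appears at its boundary
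\cite{dav}. It is known that richer families appear when duals are dropped
altogether: the rule $X\otimes X=nX$ leads to finite-dimensional Hopf algebras
\cite{bs,dav2}. To our knowledge it was not known which schemes can occur.

We prove that there is no restriction, even in the presence of a weak duality.
A semisimple category is {\em weakly rigid} \cite{bk}, or an {\em r-category}
\cite{bd,ep}, if its simple objects have a bijection $X\mapsto\bar X$ such
that the multiplicity of $1$ in $X\otimes Y$ is $\delta_{Y,\bar X}$. The main
result (propositions \ref{finite} and \ref{main}) is the following.

\begin{quote}\em
For every finitely generated commutative ring $R$ there are two semisimple
categories with tensor product, a finite one $\G_R$ and a finitely generated
weakly rigid one $\hG_R$, such that
$$h^3(\G_R,k)=h^3(\hG_R,k)=\Hom(R,k)\times\{\pm\}$$
for every commutative local ring $k$, naturally in $k$.
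\end{quote}

Thus the pentagon equation obeys Murphy's law in the sense of Vakil
\cite{vak}. Here no smooth factor is added and no open subset is chosen. The
models for statements of this kind are Mn\"ev's theorem on point
configurations \cite{mn} and the theorem of Kapovich and Millson on
representation varieties \cite{km}.

First we realize systems of equations in $PGL_3$ as pentagon equations
(section 3). Then we write a system whose solutions are the points of $R$
(section 4).

Weak duals can be adjoined to any finite graded category by means of
noncrossing partitions (section 5). The main step is to classify all
constraints on the resulting infinite category. Under two mild conditions no
new ones appear (section 6).

The consequences for tangent cones, K-theory and decidability are collected at
the end (section 7).

The result has a definite limit. None of our constraints is rigid, and the
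weak duality of $\hG_R$ does not reverse tensor products, so its Grothendieck
ring is not a fusion ring. We have not been able to decide whether
universality holds for rigid semisimple categories of infinite rank.

\section{twistings of semisimple categories}
Throughout, $k$ is a commutative local ring, for instance a field.

By a {\em semisimple category with tensor product} $\G$ we mean a set of
{\em simple objects}, containing an element $1$, together with non-negative
integers $N_{XY}^Z$ which make this set a basis of an associative ring with
unit $1$. Over $k$ the objects of $\G$ are the finite direct sums of simple
objects. A simple object has endomorphism ring $k$, and there are no non-zero
morphisms between distinct simple objects. The module $\Hom(Z,X\otimes Y)$ is
free of rank $N_{XY}^Z$.

A {\em constraint} is a natural isomorphism
$\varphi:(X\otimes Y)\otimes Z\to X\otimes(Y\otimes Z)$ which satisfies the
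pentagon axiom. A {\em gauge transformation} is a natural automorphism $c$ of
$X\otimes Y$. As usual, both are normalized to be the identity when one of the
arguments is $1$. Gauge transformations act by
\begin{equation}\label{gauge}
\varphi\mapsto c_{X,Y\otimes Z}\,(1\otimes c_{Y,Z})\,\varphi\,
(c_{X,Y}\otimes1)^{-1}c_{X\otimes Y,Z}^{-1}.
\end{equation}
The set of orbits is denoted by $h^3(\G,k)$ and its elements are called
{\em twistings}. It may be empty.

Invertible scalars $\delta_X$, indexed by the simple objects and with
$\delta_1=1$, define an {\em inner} gauge transformation. It acts on
$\Hom(Z,X\otimes Y)$ by $\delta_X\delta_Y\delta_Z^{-1}$ and fixes every
constraint. The stabilizer of $\varphi$ modulo the inner transformations is
denoted by $h^2(\G,\varphi)$. Up to conventions these are the sets $h^3$ and
$h^2$ of \cite{dav}.

Once a constraint is fixed we omit brackets, as the coherence theorem
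\cite{ml} allows.

We call $\G$ {\em graded} if every simple object $a\ne1$ has a positive
integer degree $|a|$, and every constituent of $a\otimes b$ has degree
$|a|+|b|$. In particular $1$ does not occur in $a\otimes b$. We call $\G$
{\em linked} if every simple object $a\neq 1$ is a factor or a constituent of a
non-zero product of two simple objects different from $1$.

\section{systems of matrix equations}
Put $PGL_3(k)=GL_3(k)/k^*$ and let $T$ be the group of invertible diagonal
matrices. A {\em system} $S$ consists of
\begin{itemize}
\item a finite set $\Sigma$ of unknowns with a marked element $\epsilon$;
\item finitely many equations $xy=z$, where $x,y,z\in\Sigma$;
\item finitely many {\em patterns} $\pi=(x,\kappa,\kappa')$, where
$x\in\Sigma$ and $\kappa,\kappa':\{1,2,3\}\to J$ are surjections with
$|\kappa^{-1}(j)|=|\kappa'^{-1}(j)|$ for all $j\in J$.
\end{itemize}
A {\em solution} is a family $g_x\in PGL_3(k)$ with $g_\epsilon=1$ which
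satisfies the equations and the patterns. The pattern $(x,\kappa,\kappa')$ is
satisfied if, for every $i$, the element $g_x$ maps the $i$-th coordinate line
into the span of the coordinate lines indexed by $\kappa^{-1}(\kappa'(i))$.
The group $T$ acts on the solutions by conjugation.

We attach to $S$ a finite category $\Gamma$. Its objects, called vertices, lie
on three levels. The first level contains $P$ and $F$. The second contains $Q$
and one vertex $Q_\pi$ for each pattern. The third contains only $O$. The
generating arrows are
$$t_x:P\to Q,\quad r:F\to Q,\quad m_\pi,m'_\pi:F\to Q_\pi,\quad
s_x:Q\to O,\quad n_\pi:Q_\pi\to O,$$
where $x\in\Sigma$. Paths are written from left to right. The relations are
\begin{align}
&t_xs_\epsilon=t_\epsilon s_x\ \ (x\in\Sigma),
&&t_ys_x=t_zs_\epsilon\ \text{ for each equation }xy=z,\label{rel1}\\
&m_\pi n_\pi=rs_\epsilon,
&&m'_\pi n_\pi=rs_x\ \text{ for each pattern }\pi=(x,\kappa,\kappa').
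\label{rel2}
\end{align}

For each vertex $v$ put $W_v=k^3$ and fix a decomposition
$W_v=\bigoplus_{\lambda\in\Lambda_v}W_{v,\lambda}$ into coordinate subspaces.
For $F$ these are the three lines. For $Q_\pi$ they are given by the fibres of
$\kappa$. For the other vertices there is one summand. Let $L_v$ be the group
of automorphisms of $W_v$ preserving each summand, and let $Z_v\subset L_v$
consist of those which are scalar on each summand. Thus $L_F=Z_F=T$.

A non-identity morphism $t:v\to v'$ induces a map
$t_*:\Lambda_v\to\Lambda_{v'}$. It is $\kappa$ for $m_\pi$ and $\kappa'$ for
$m'_\pi$. In all other cases $\Lambda_{v'}$ is a point.

The simple objects of the category $\G_S$ are $1$, an object $e$, objects
$b_v$ and $a_{v,\lambda}$, and the non-identity morphisms $t$ of $\Gamma$. For
$t:v\to v'$ and $t':v'\to v''$ put
$$e\otimes b_v=\bigoplus_\lambda W_{v,\lambda}\otimes a_{v,\lambda},\quad
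b_v\otimes t=b_{v'},\quad
a_{v,\lambda}\otimes t=a_{v',t_*\lambda},\quad t\otimes t'=tt'.$$
All other products of simple objects different from $1$ are zero. These rules
are associative, because the rank of $W_{v',\lambda'}$ is the sum of the ranks
of the $W_{v,\lambda}$ with $t_*\lambda=\lambda'$.

The category $\G_S$ is linked. It is graded: if $\ell(v)$ is the level of $v$,
take
$$|e|=1,\quad |b_v|=\ell(v),\quad |a_{v,\lambda}|=\ell(v)+1,\quad
|t|=\ell(v')-\ell(v).$$

\begin{prop}\label{system}
The set $h^3(\G_S,k)$ is naturally identified with the set of $T$-orbits of
solutions of $S$. If the stabilizer in $T$ of a solution consists of scalars,
then $h^2(\G_S,\varphi)=1$ for the corresponding constraint $\varphi$.
\end{prop}
\pf
Leaving aside the unit, only three kinds of triples have a non-zero product. A
constraint assigns
\begin{itemize}
\item to $(e,b_v,t)$ an isomorphism $g_t:W_v\to W_{v'}$ which maps
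$W_{v,\lambda}$ into $W_{v',t_*\lambda}$;
\item to $(b_v,t,t')$ a scalar $\beta(t,t')\in k^*$;
\item to the triples $(a_{v,\lambda},t,t')$ scalars, which we collect in an
element $\alpha(t,t')\in Z_v$.
\end{itemize}
The only quadruples with a non-zero product are $(e,b_v,t,t')$. Their
pentagons read
\begin{equation}\label{pent}
g_{tt'}\,\alpha(t,t')=\beta(t,t')\,g_{t'}g_t.
\end{equation}
A gauge transformation consists of $h_v\in L_v$, $\mu_t\in k^*$, $z_t\in Z_v$
and $\nu(t,t')\in k^*$. They act on the four kinds of products in the order in
which these were listed. By (\ref{gauge}),
\begin{equation}\label{act}
g_t\mapsto\mu_t\,h_{v'}\,g_t\,h_v^{-1}z_t^{-1},\qquad
\beta(t,t')\mapsto\beta(t,t')\,\nu(t,t')\,\mu_{tt'}\mu_t^{-1}\mu_{t'}^{-1}.
\end{equation}
The scalars $\nu$ change $\beta$ arbitrarily and do not affect $g$, while
$\alpha$ is determined by (\ref{pent}). So twistings are the same as families
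$(g_t)$ with $g_{t'}g_t\in g_{tt'}Z_v$, taken modulo the action of $h$ and $z$.

Only the cosets $g_tZ_v$ matter. Those of the composite morphisms are
determined by those of the generating arrows. The latter are subject to one
equality of cosets for each relation in (\ref{rel1}) and (\ref{rel2}).

Using $h_Q,h_P,h_O$ we achieve $g_r=g_{t_\epsilon}=g_{s_\epsilon}=1$. The
first relation in (\ref{rel2}) then says that $g_{n_\pi}g_{m_\pi}\in T$. Since
$g_{m_\pi}\in L_{Q_\pi}$, we also have $g_{n_\pi}\in L_{Q_\pi}$. Using
$h_{Q_\pi}$ and $z_{m_\pi}$ we achieve $g_{n_\pi}=g_{m_\pi}=1$. Call such a
family normalized.

For a normalized family, (\ref{rel1}) says that $g_{t_x}$ and $g_{s_x}$ have
the same image $g_x$ in $PGL_3(k)$, and that these images satisfy the
equations of $S$. The second relation in (\ref{rel2}) says that
$g_{m'_\pi}\in g_{s_x}T$. This determines the coset of $g_{m'_\pi}$. It is
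compatible with $(m'_\pi)_*=\kappa'$ exactly when $g_x$ satisfies the pattern
$\pi$. So every solution comes from a normalized family, and this family is
unique up to the action of $z$.

Suppose that a gauge transformation takes one normalized family to another.
The arrows $r,t_\epsilon,s_\epsilon$ show that $h_Q\in T$ and
$h_P,h_O\in k^*h_Q$. Hence the solution is conjugated by $h_Q$. Conversely,
conjugation by $\tau\in T$ is realized by taking $h_v=\tau$ for all $v$. This
proves the first assertion.

Now let the transformation fix $\varphi$, and assume that the stabilizer of the
solution is $k^*$. Then $h_P,h_Q,h_O$ are scalars. The arrow $n_\pi$ gives
$h_{Q_\pi}\in Z_{Q_\pi}$, and $h_F\in Z_F$ in any case. After multiplying by
an inner transformation supported on the objects $a_{v,\lambda}$, all $h_v$
are equal to $1$. After multiplying by one supported on the objects $t$, all
$\mu_t$ are equal to $1$ as well. Now (\ref{act}) forces $z=1$ and $\nu=1$.
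\done

\section{elementary matrices}
The idea of recovering a ring from the commutators of elementary $3\times3$
matrices goes back to Mal'cev \cite{mal}. We need a version in which the
relations themselves force the matrices to be elementary, with no degenerate
solutions.

In this section $\{i,j,l\}=\{1,2,3\}$. We write $E_{ij}$ for the matrix units
and $[g,g']=gg'g^{-1}g'^{-1}$. Let $L_{ij}=L_{ji}\subset GL_3(k)$ be the
subgroup which preserves the coordinate plane $\{i,j\}$ and the coordinate
line $l$.

\begin{prop}\label{comm}
Let $g\in L_{ij}$ commute up to a scalar with a matrix $g'$.
\newline
1. If $g'\in L_{il}$ and $g'_{il}$ is invertible, then $g_{ji}=0$ and
$g_{ii}=g_{ll}$.
\newline
2. If $g'\in L_{lj}$ and $g'_{lj}$ is invertible, then $g_{ji}=0$ and
$g_{jj}=g_{ll}$.
\end{prop}
\pf
Let $gg'=\zeta g'g$ in the first case. The entry $(j,l)$ gives
$g_{ji}g'_{il}=0$, so $g_{ji}=0$ and $g_{jj}$ is invertible. The entry $(j,j)$
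gives $g_{jj}g'_{jj}=\zeta g'_{jj}g_{jj}$, so $\zeta=1$. The entry $(i,l)$
gives $g_{ii}g'_{il}=g'_{il}g_{ll}$. The second case follows from the first by
transposing both matrices and exchanging $i$ and $j$.
\done

Let $R$ be a finitely generated commutative ring. It is finitely presented.
Write each relation as an equality of polynomials with non-negative
coefficients, and give a name to every intermediate sum and product. This
yields a presentation with generators $\xi_0,\dots,\xi_n$, the relation
$\xi_0=1$, and finitely many relations of the forms $\xi_p+\xi_q=\xi_r$ and
$\xi_p\xi_q=\xi_r$.

Consider the following conditions on unknowns $u_{ij}$ $(i\ne j)$ and
$x_0,\dots,x_n$ in $PGL_3(k)$.
\begin{enumerate}
\item[(a)] $u_{ij}$ lies in $L_{ij}$ and commutes with $u_{il}$ and $u_{lj}$.
\item[(b)] $u_{ij}u_{ji}u_{ij}$ is a monomial matrix with permutation $(ij)$.
\item[(c)] $[u_{12},u_{23}]=u_{13}$.
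\item[(d)] $x_p$ lies in $L_{12}$ and commutes with $u_{13}$ and $u_{32}$, and
$x_0=u_{12}$.
\item[(e)] $x_px_q=x_r$ for each relation $\xi_p+\xi_q=\xi_r$.
\item[(f)] $[x_p,[u_{21}^{-1},[x_q,u_{23}]]]=[x_r,u_{23}]$ for each relation
$\xi_p\xi_q=\xi_r$.
\end{enumerate}
Introduce a new unknown for each inverse and each partial product which occurs
here. Its value is determined by the old unknowns. Membership in $L_{ij}$ is a
pattern, and so is condition (b). We obtain a system $S_R$ and put
$\G_R=\G_{S_R}$.

\begin{prop}\label{finite}
There is a natural bijection $h^3(\G_R,k)=\Hom(R,k)\times\{\pm\}$. Moreover,
$h^2(\G_R,\varphi)=1$ for every constraint $\varphi$.
\end{prop}
\pf
By proposition \ref{system} it is enough to find the solutions of $S_R$.

No $u_{ij}$ is diagonal modulo the maximal ideal of $k$. Otherwise, over the
residue field, (b) would make $u_{ji}$ monomial with permutation $(ij)$. Then
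$u_{ji}u_{ij}u_{ji}$ would be diagonal, contrary to (b). So at least one of
the entries $(i,j)$ and $(j,i)$ of $u_{ij}$ is invertible.

Call $u_{ij}$ positive if its entry $(i,j)$ is invertible. If $u_{il}$ or
$u_{lj}$ is positive, then the entry $(j,i)$ of $u_{ij}$ vanishes by
proposition \ref{comm}, so $u_{ij}$ is positive. Going round the cycle
$12,13,23,21,31,32$ we see that either all six matrices are positive or none
is.

The map $g\mapsto(g^{t})^{-1}$ preserves the system and normalizes $T$. It
exchanges the positive solutions with the others. This accounts for the factor
$\{\pm\}$.

Let a solution be positive. Both parts of proposition \ref{comm} apply to
$u_{ij}$ and to $x_p$. They give
$$u_{ij}=1+b_{ij}E_{ij},\qquad x_p=1+y_pE_{12},\qquad
b_{ij}\in k^*,\ y_p\in k.$$
Conversely, matrices of this form satisfy the commutation conditions in (a)
and (d). Condition (b) means $b_{ij}b_{ji}=-1$, and (c) means
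$b_{13}=b_{12}b_{23}$.

The group $T/k^*$ acts simply transitively on the pairs $(b_{12},b_{23})$. So
the stabilizer of a solution is $k^*$, and each orbit contains exactly one
solution with $b_{12}=b_{23}=1$. For this solution
$$[x_q,u_{23}]=1+y_qE_{13},\qquad
[u_{21}^{-1},[x_q,u_{23}]]=1+y_qE_{23}.$$
The remaining conditions become $y_0=1$, $y_p+y_q=y_r$ and $y_py_q=y_r$. They
say that $\xi_p\mapsto y_p$ is a ring homomorphism.
\done

\section{noncrossing partitions. weak duality}
Let $\G$ be a graded category with finitely many simple objects, and let $I$
be the set of those different from $1$. We now adjoin weak duals. The
construction combines two known devices. One is the passage from a coloured
operad to a cyclic operad by adding dual colours, see \cite{dh}. The other is
the use of words and noncrossing partitions to describe free fusion rules
\cite{bv}.

The {\em letters} are the elements $a\in I$ and new symbols $\bar a$, with
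$\bar{\bar a}=a$. For a word $w=l_1\cdots l_m$ put
$\bar w=\bar l_m\cdots\bar l_1$. Fix an integer $N$ greater than all degrees
and put $|\bar a|=N-|a|$. The degree of a word is the sum of the degrees of
its letters.

Let $\varphi$ be a constraint on $\G$. If a word $B$ is a cyclic rotation of
$a_1\cdots a_m\bar c$, with $m\ge1$ and $a_i,c\in I$, put
$$V(B)=\Hom_\G(c,a_1\otimes\dots\otimes a_m).$$
For all other words put $V(B)=0$. Thus $V(B)\ne0$ implies that $|B|=N$, that
$B$ has at least two letters, and that exactly one of them is barred. The
module $V(ll')$ is $k$ if $l'=\bar l$ and is zero otherwise.

For non-empty words $B_1,B_2$, substitution of one morphism into another gives
a map
\begin{equation}\label{subst}
\bigoplus_lV(B_1\bar l)\otimes V(lB_2)\longrightarrow V(B_1B_2),
\qquad x\otimes y\mapsto x*y,
\end{equation}
where $l$ runs over the letters. If $l\in I$, then $x$ is substituted into the
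factor $l$ of $y$. If $\bar l\in I$, the roles are exchanged.

The map (\ref{subst}) is an isomorphism. Indeed, both sides vanish unless
$B_1B_2$ has exactly one barred letter. If this letter lies in $B_2$, say,
then (\ref{subst}) comes from decomposing the product of the letters of $B_1$
into simple objects, among which $1$ does not occur.

Given words $w_1,\dots,w_n$, write their letters in order around a circle. A
partition of these letters is {\em admissible} if it is noncrossing and no
block contains two letters of the same word $w_i$. Each block is read as a
cyclic word. Put
$$U(w_1,\dots,w_n)=\bigoplus_{\Pi\ \text{admissible}}\
\bigotimes_{B\in\Pi}V(B).$$
This module does not change under cyclic rotation of the arguments. We only
consider partitions whose summand is non-zero.

There is a {\em gluing} map
\begin{equation}\label{glue}
\bigoplus_uU(w_1,\dots,w_i,\bar u)\otimes U(u,w_{i+1},\dots,w_n)
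\longrightarrow U(w_1,\dots,w_n),
\end{equation}
where $u=u_1\cdots u_s$ runs over all words. For each $j$ it joins the block
containing $\bar u_j$ to the block containing $u_j$ by means of (\ref{subst}).
We denote it by $*$ as well.

\begin{prop}\label{gl}
The gluing map is an isomorphism. Two successive gluings give the same result
in either order.
\end{prop}
\pf
Fix an admissible partition on the right of (\ref{glue}). The blocks which
meet both arcs $w_1\cdots w_i$ and $w_{i+1}\cdots w_n$ are nested, and so are
linearly ordered. Let $s$ be their number. Cut each of them in two and add one
new letter to each half. This gives a pair of admissible partitions in which
$u$ has $s$ letters.

Every pair on the left arises in this way exactly once. Indeed, a block
contains at most one letter of $u$ or $\bar u$, and it contains some other
letter. For the fixed partition, the sum over the words $u$ with $s$ letters
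is the tensor product of $s$ isomorphisms (\ref{subst}).

In two successive gluings each final block is assembled from at most three
blocks. The result does not depend on the order, since substitution of
morphisms is associative and substitutions into different factors commute.
\done

Define the category $\hG$ as follows. Its simple objects are all words, the
empty word being the unit, and
$$\Hom(w,w_1\otimes w_2)=U(w_1,w_2,\bar w).$$
Only finitely many $w$ occur for given $w_1,w_2$. The blocks here have at most
three letters. So this tensor product does not depend on $\varphi$, and it is
defined even when $\G$ has no constraint. The proof of proposition \ref{gl},
applied to ranks, shows that the multiplicities are associative.

The module $U(w_1,w_2)$ is $k$ for $w_2=\bar w_1$ and is zero otherwise. Hence
{\em the category $\hG$ is weakly rigid}.

For a word $w=l_1\cdots l_m$ we write $[w]=l_1\otimes\dots\otimes l_m$, to
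distinguish this product from the simple object $w$. By proposition \ref{gl},
\begin{equation}\label{mult}
\operatorname{rank}\Hom(u,[w])=\operatorname{rank}U(l_1,\dots,l_m,\bar u).
\end{equation}
In particular $[w]$ contains $w$ once, and its other constituents have fewer
letters. So $\hG$ is generated by the letters, and $K_0(\hG)$ is the free
associative ring on them.

\begin{prop}\label{retr}
There are natural maps
$$h^3(\G,k)\to h^3(\hG,k),\ \ \varphi\mapsto\widehat\varphi,\qquad
\operatorname{res}:h^3(\hG,k)\to h^3(\G,k),$$
such that $\operatorname{res}\widehat\varphi=\varphi$.
\end{prop}
\pf
Gluing identifies both $\Hom(w,(w_1\otimes w_2)\otimes w_3)$ and
$\Hom(w,w_1\otimes(w_2\otimes w_3))$ with $U(w_1,w_2,w_3,\bar w)$. This
defines $\widehat\varphi$.

For four factors, iterated gluing identifies each of the five bracketings with
$U(w_1,w_2,w_3,w_4,\bar w)$. Each arrow of the pentagon respects these
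identifications, since we may glue first along the bracket which is moved. So
the pentagon commutes.

A gauge transformation of $\G$ induces isomorphisms of the modules $V(B)$
which respect substitution. Hence it induces a gauge transformation of $\hG$.

Call a word positive if it has no barred letters, and let $w_1,w_2$ be
positive. Each block of a partition contributing to $U(w_1,w_2,\bar w)$ then
contains exactly one letter of $\bar w$, and this letter is barred. So $w$ is
positive and has at least as many letters as each of $w_1,w_2$.

Thus the positive words span a subcategory closed under the tensor product.
Those with at least two letters span a two-sided ideal in it, and the quotient
is $\G$. Constraints and gauge transformations of $\hG$ pass to this quotient,
which defines $\operatorname{res}$. By construction $\widehat\varphi$ induces
$\varphi$.
\done

\section{weak duality. classification of constraints}
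The pentagon equation of $\hG$ has infinitely many unknown matrices, of
unbounded size. We show that it has no solutions besides those just
constructed. In the first step of the proof we use the double dual of an
r-category, whose monoidal structure is due to Boyarchenko and Drinfeld
\cite{bd}. We derive what is needed directly.

\begin{prop}\label{class}
Let $\G$ be finite, graded and linked. Let $\psi$ be a constraint on $\hG$ and
$\varphi=\operatorname{res}\psi$. If $h^2(\G,\varphi)=1$, then $\psi$ is gauge
equivalent to $\widehat\varphi$.
\end{prop}
\pf
We work in the monoidal category $(\hG,\psi)$. The modules $V$ and $U$ are
formed with $\varphi$. By the definition of $\operatorname{res}$,
$$\Hom(c,[a_1\cdots a_m])=V(a_1\cdots a_m\bar c)\qquad(a_i,c\in I),$$
and these identifications respect substitution.

\medskip\noindent
{\em 1. Rotation.}
For each letter $l$ choose a generator $\eta_l$ of
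$\Hom(1,l\otimes\bar l)$. For any object $Y$ the maps
$f\mapsto(1\otimes f)\eta_l$ and $f\mapsto(f\otimes1)\eta_{\bar l}$ are
isomorphisms from $\Hom(\bar l,Y)$ onto $\Hom(1,l\otimes Y)$ and
$\Hom(1,Y\otimes l)$. It is enough to check this for simple $Y$, where it is
weak rigidity. For $a\in I$ we obtain isomorphisms
$$\rho_a:\Hom(1,a\otimes Y)\to\Hom(1,Y\otimes a),$$
natural in $Y$, with $\rho_a\eta_a=\eta_{\bar a}$.

For $x:c\to[a_1\cdots a_m]$ define $Dx:c\to[a_1\cdots a_m]$ by
$$\rho_{a_m}\cdots\rho_{a_1}\big((x\otimes1)\eta_c\big)
=(1\otimes Dx)\,\eta_{\bar c}.$$
The map $D$ is bijective. Every $\theta\in\Hom(1,c\otimes Y)$ has the form
$(1\otimes f)\eta_c$, so by naturality
\begin{equation}\label{rot}
\rho_{a_m}\cdots\rho_{a_1}\big((x\otimes1)\theta\big)
=(1\otimes Dx)\,\rho_c\theta.
\end{equation}
Formula (\ref{rot}) and the naturality of $\rho$ show that $D$ respects
substitution. So its restriction to the modules $\Hom(c,a\otimes b)$ is a
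gauge transformation fixing $\varphi$.

By assumption this transformation is inner, whence
$Dx=\delta_{a_1}\cdots\delta_{a_m}\delta_c^{-1}x$. Replace $\eta_{\bar a}$ by
$\delta_a^{-1}\eta_{\bar a}$ for every $a\in I$. This multiplies $\rho_a$ by
$\delta_a^{-1}$ and makes $D$ the identity.

\medskip\noindent
{\em 2. Single blocks.}
Let $B=a_{i+1}\cdots a_m\,\bar c\,a_1\cdots a_i$, where $0\le i\le m$. Define
$$\iota_B:V(B)\to\Hom(1,[B]),\qquad
\iota_B(x)=\rho_{a_i}\cdots\rho_{a_1}\big((x\otimes1)\eta_c\big).$$
This is an isomorphism, and $\iota_{l\bar l}(1)=\eta_l$ for every letter $l$.
For a letter $l$, a non-empty word $C$ and $y\in V(\bar lC)$ define
$\sigma(y):l\to[C]$ by
$$(1\otimes\sigma(y))\,\eta_{\bar l}=\iota_{\bar lC}(y).$$
If $l\in I$, then $\sigma(y)=y$, because $D$ is the identity.

Let $B'$ be obtained from $B$ by replacing a letter $l$ by $C$. We claim that
\begin{equation}\label{one}
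(1\otimes\sigma(y)\otimes1)\,\iota_B(x)=\iota_{B'}(y*x).
\end{equation}
If $l=a_j$ with $j>i$, this is the naturality of $\rho$. If $l=a_j$ with
$j\le i$, it follows from naturality and (\ref{rot}).

Let $l=\bar c$ and $i=0$. Then the left side equals
$(x\otimes1)\iota_{cC}(y)$, and the case already proved applies with $x$ and
$y$ exchanged. For $l=\bar c$ and $i>0$, apply $\rho_{a_i}\cdots\rho_{a_1}$ to
the formula for $i=0$ and use naturality. This proves (\ref{one}).

Taking $B=l\bar l$ in (\ref{one}) gives
$(\sigma(y)\otimes1)\eta_l=\iota_{C\bar l}(y)$. By the definition of $\sigma$,
formula (\ref{one}) also gives
\begin{equation}\label{two}
(1\otimes\sigma(y)\otimes1)\,\sigma(x)=\sigma(y*x).
\end{equation}

For two letters we have $l\otimes l'=ll'\oplus S(l,l')$. Here $S(l,\bar l)=1$,
embedded by $\eta_l$. For $l'\ne\bar l$ the object $S(l,l')$ is the sum of the
$V(ll'\bar q)\otimes q$ over the letters $q$, embedded by $\sigma$. In this
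sum $|q|=|l|+|l'|$. Let $p_{l,l'}:l\otimes l'\to S(l,l')$ be the projection.

\medskip\noindent
{\em 3. Vanishing of zigzags.}
Consider a partition which contributes to (\ref{mult}). Call a block
{\em open} if it contains a letter $\bar u_j$ of $\bar u$, and {\em closed}
otherwise. The other letters of an open block have total degree $|u_j|$. A
closed block has degree $N$ and at least two letters. Therefore
\begin{equation}\label{deg}
|w|=|u|+N\cdot(\text{number of closed blocks}).
\end{equation}
We claim that for all letters $l,l'$
\begin{equation}\label{zig}
(p_{l,l'}\otimes1)(1_l\otimes\eta_{l'})=0,\qquad
(1\otimes p_{l,l'})(\eta_{\bar l}\otimes1_{l'})=0.
\end{equation}

Suppose that $l'\ne\bar l$. The first morphism goes from $l$ to a sum of
objects $q\otimes\bar l'$ of degree $|l|+N$. By (\ref{deg}), an occurrence of
$l$ in such an object needs one open and one closed block, hence at least
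three letters. So the morphism is zero. The second is treated in the same way.

For $l'=\bar l$ we have to consider the scalars
$$\gamma_l=(p_{l,\bar l}\otimes1)(1_l\otimes\eta_{\bar l}),\qquad
\gamma'_l=(1\otimes p_{\bar l,l})(\eta_l\otimes1_l).$$
Computing
$(p_{l,\bar l}\otimes p_{l,\bar l})(1\otimes\eta_{\bar l}\otimes1)$ in two
ways gives $\gamma_l=\gamma'_{\bar l}$. So it is enough to prove
$\gamma_l=\gamma'_l=0$ for one letter of each pair $\{l,\bar l\}$.

Since $\G$ is linked, we can choose this letter so that $V(l''ll')\ne0$ for
some letters $l',l''$. By degree, both of them differ from $\bar l$. We have
\begin{align*}
\gamma_l\,p_{l,l'}&=(p_{l,\bar l}\otimes p_{l,l'})
(1_l\otimes\eta_{\bar l}\otimes1_{l'}),\\
\gamma'_l\,p_{l'',l}&=(p_{l'',l}\otimes p_{\bar l,l})
(1_{l''}\otimes\eta_l\otimes1_l).
\end{align*}
Both right sides vanish by the case already proved. The morphisms $p_{l,l'}$
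and $p_{l'',l}$ are split epimorphisms onto non-zero objects. Hence
$\gamma_l=\gamma'_l=0$.

\medskip\noindent
{\em 4. Partitions as morphisms.}
Let $w=l_1\cdots l_m$, and let $x=\bigotimes x_B$ belong to the summand of
$U(l_1,\dots,l_m,\bar u)$ indexed by a partition $\Pi$. Define
$\Phi(x):[u]\to[w]$ as follows. First apply $\sigma(x_B)$ to the letters of
$u$, one open block for each letter. Then insert $\iota_B(x_B)$ for the closed
blocks, each after those which enclose it.

By (\ref{one}) and (\ref{two}), composition of such morphisms corresponds to
gluing of partitions.

For each word $u$ fix an embedding $e_u:u\to[u]$ as a direct summand, equal to
the identity if $u$ has at most one letter. Write $p_i$ for
$p_{l_i,l_{i+1}}$ acting on $[w]$. We claim that
\begin{equation}\label{kill}
p_i\,\Phi(x)\,e_u=0\quad\text{if $l_i$ and $l_{i+1}$ lie in different blocks
$B$ and $B'$.}
\end{equation}
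Since $\Pi$ is noncrossing, one of the following three cases occurs.

In the first case $B'$ is closed and begins with $l_{i+1}$. Then
$\iota_{B'}(x_{B'})$ has the form $(1\otimes f)\eta_{l_{i+1}}$. We may insert
it after the letter $l_i$ has been produced. All later insertions commute with
$p_i$, so the first formula of (\ref{zig}) applies.

In the second case $B$ is closed and ends with $l_i$. Then $\iota_B(x_B)$ has
the form $(f\otimes1)\eta_{\bar l_i}$, and the second formula of (\ref{zig})
applies.

In the third case both blocks are open, $l_i$ is the last letter of $w$ in
$B$, and $l_{i+1}$ is the first letter of $w$ in $B'$. The blocks then belong
to adjacent letters $u_j,u_{j+1}$ of $u$. The embedding $e_u$ factors through
the summand $u_ju_{j+1}$ of $u_j\otimes u_{j+1}$, since $u$ cannot occur in a
product of fewer letters. So it is enough to show that the word $u_ju_{j+1}$
does not occur in the target of
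$(1\otimes p_{l_i,l_{i+1}}\otimes1)(\sigma(x_B)\otimes\sigma(x_{B'}))$.

If $l_{i+1}=\bar l_i$, this target has degree $|u_ju_{j+1}|-N$, and
(\ref{deg}) excludes an occurrence. Otherwise the target is a sum of objects
$[CqC']$ of degree $|u_ju_{j+1}|$, with $|C|<|u_j|<|Cq|$. By (\ref{deg}) an
occurrence has no closed blocks. It would therefore require an initial segment
of $CqC'$ of degree $|u_j|$, and there is none. This proves (\ref{kill}).

\medskip\noindent
{\em 5. A basis.}
We show that
\begin{equation}\label{basis}
U(l_1,\dots,l_m,\bar u)\to\Hom(u,[w]),\qquad x\mapsto\Phi(x)e_u,
\end{equation}
is an isomorphism. By (\ref{mult}) both modules are free of the same rank. So
it is enough to prove injectivity over the residue field. We use induction on
$m$.

Let $U_i$ be the sum of the summands in which $l_i$ and $l_{i+1}$ lie in the
same block. Proposition \ref{gl} identifies $U_i$ with
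$$\bigoplus_qV(l_il_{i+1}\bar q)\otimes
U(l_1,\dots,l_{i-1},q,l_{i+2},\dots,l_m,\bar u),$$
where $q$ is a letter or the empty word. Under this identification
$p_i\Phi(y*x')e_u=y\otimes\Phi(x')e_u$. By induction the map
$x\mapsto p_i\Phi(x)e_u$ is injective on $U_i$. By (\ref{kill}) it vanishes on
the remaining summands.

So an element of the kernel of (\ref{basis}) involves only partitions in which
no two adjacent letters of $w$ lie in one block. But if two letters of $w$ lie
in one block, then so do two adjacent letters of the segment which they span.
To see this, take such a pair in the segment at minimal distance. A letter
strictly between them would lie in a block enclosed by the pair, and this
block has at least two letters.

The only partition left is therefore the one with $u=w$ and $\Phi(x)$ a
scalar. On its summand (\ref{basis}) is injective.

\medskip\noindent
{\em 6. The gauge transformation.}
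Let $w=w_1w_2$, and consider the $p_i$ for which $l_i,l_{i+1}$ both lie in
$w_1$ or both lie in $w_2$. By step 5, the common kernel of these $p_i$ on
$\Hom(u,[w])$ is the image of $U(w_1,w_2,\bar u)$ under (\ref{basis}).

The morphism $e_{w_1}\otimes e_{w_2}$ embeds $\Hom(u,w_1\otimes w_2)$ in
$\Hom(u,[w])$ as a direct summand. This summand lies in the common kernel and
has the same rank, so the two coincide. Hence there is a unique isomorphism
$$J:U(w_1,w_2,\bar u)\to\Hom(u,w_1\otimes w_2),\qquad
(e_{w_1}\otimes e_{w_2})J(x)=\Phi(x)e_u.$$
For $x\in U(w_1,w_2,\bar u)$ and $y\in U(u,w_3,\bar u')$ we get
$$(e_{w_1}\otimes e_{w_2}\otimes e_{w_3})(J(x)\otimes1)J(y)
=(\Phi(x)\otimes1)\Phi(y)e_{u'}=\Phi(x*y)e_{u'}.$$
The same formula holds for the other bracketing. Thus, after the gauge
transformation $J$, the constraint $\psi$ matches the elements which have the
same image under gluing. This is the definition of $\widehat\varphi$.
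\done

\begin{prop}\label{main}
For every finitely generated commutative ring $R$, the category $\hG_R$ is
semisimple, finitely generated and weakly rigid, and
$$h^3(\hG_R,k)=\Hom(R,k)\times\{\pm\}$$
naturally in the local ring $k$.
\end{prop}
\pf
By propositions \ref{finite} and \ref{class}, the map
$\varphi\mapsto\widehat\varphi$ is surjective. By proposition \ref{retr} it is
injective. Now apply proposition \ref{finite} once more.
\done

By (\ref{zig}), no letter has a dual in the strict sense. So these categories
behave like the category of crystals. The absence of a braiding is essential.
The tensor powers of an object of $\hG_R$ have exponential growth, and a
braided semisimple weakly rigid category of such growth is rigid \cite{ep}.

\section{tangent cones and K-theory}
In this section $k$ is a field. Unless stated otherwise, the examples apply to
both $\G_R$ and $\hG_R$.

\begin{exam}{\rm
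The deformations of a twisting over Artinian local rings are exactly the
deformations of the corresponding point of $\operatorname{Spec}R$. So every
singularity of finite type over $\mathbb Z$ occurs.

In \cite{dav} the tangent cone consists of the deformations over
$k[\epsilon]/\epsilon^2$ which extend to $k[[\epsilon]]$. Its first
approximation consists of those which extend to $k[\epsilon]/\epsilon^3$. It
is observed there that the two agree for the forgetful functor of a Lie
algebra.

For associativity constraints no fixed order of approximation suffices. Take
$R=\mathbb Z[x]/(x^m)$ with $m\geq3$. The tangent space is a line, and every
tangent vector extends to $k[\epsilon]/\epsilon^m$. Only the zero vector
extends to $k[\epsilon]/\epsilon^{m+1}$.
}\end{exam}

\begin{exam}{\rm
The map to $HH^3(K_0,K_1)$ defined in \cite{dav} records the determinants of
the components of the quotient of two constraints. For $\hG_R$ its target is
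zero, because $K_0(\hG_R)$ is a free ring.

For $\G_R$ it is constant on each copy of $\operatorname{Spec}R$. Indeed, the
solutions in proposition \ref{finite} are words in elementary matrices, and
they satisfy the equations already in $SL_3(k)$. So we can take
$\alpha=\beta=1$ and $g_{tt'}=g_{t'}g_t$. Every component of this constraint
has determinant $\pm1$, independently of the point of $\operatorname{Spec}R$.
Thus this invariant can be constant on an arbitrary affine variety of
twistings.
}\end{exam}

\begin{exam}{\rm
For $R=\mathbb F_p$ a constraint exists only in characteristic $p$, and it
does not lift to $\mathbb Z/p^2$. For $R=\mathbb Z[1/p]$ a constraint exists
in every characteristic except $p$.

Let $R$ be the ring of integers of a number field $K$. In characteristic zero
there are finitely many twistings, and none has a non-trivial first order
deformation. A constraint exists over $k$ exactly when $K$ embeds in $k$. So
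every number field is the minimal field of definition of an isolated twisting.
}\end{exam}

\begin{exam}{\rm
The category $\G_R$ has multiplicities at most $3$, and it is computed in
polynomial time from a presentation of $R$. Conversely, the pentagon equation
of a finite category with such multiplicities is a polynomial system of
polynomial size.

So for every field $k$ the following two problems are equivalent in polynomial
time. The first is to decide whether a finite semisimple category with tensor
product, with multiplicities at most $3$, has a constraint over $k$. The second
is to decide whether a system of integer polynomial equations has a solution
in $k$.

In particular the first problem is NP-hard over every field. Over $\mathbb Q$
it is undecidable if one accepts the recent negative solution of Hilbert's
tenth problem over $\mathbb Q$ \cite{h10}, which is not used elsewhere in this
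paper.
}\end{exam}

\end{document}
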